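\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\CR}{\C_\Sigma^R}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}

\begin{document}

\title{A Wiener-type criterion for nonexistence in elliptic inequalities
with Hardy and Leray potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.}
Fall and Musina proved that, in punctured balls and Lipschitz cones, the
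Hardy--Leray operator has no positive supersolutions in certain weighted $L^2$
spaces. We treat all exponents $q>0$, all radial weights and all cones, and we
characterize by a Wiener-type series the subdomains and the smaller potentials
for which the result persists. For non-radial weights we show that the
corresponding result holds in every cone if and only if the dimension is at most
three.}

\medskip
\noindent{\footnotesize{\it Key Words:} Hardy inequality, logarithmic weights,
nonexistence, Wiener criterion.}

\noindent{\footnotesize{\it Mathematics Subject Classification:} 35B53, 35J10, 31C15.}

\section*{Introduction}

Let $N\ge2$ and let $u\ge0$ be a distributional solution to
$$
-\Delta u-\frac{(N-2)^2}{4}|x|^{-2}u\ge\alpha|x|^{-2}\left|\log|x|\right|^{-2}u
\quad\text{in }B_R\setminus\{0\}.
$$
The main theorem of Fall and Musina \cite{FM} says that $u=0$ if, for some
$\gamma\le1$,
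\begin{equation}\label{eq:FM}
u\in L^2_\loc(B_R;|x|^{-2}\left|\log|x|\right|^{-2\gamma}dx),\qquad
\alpha\ge\frac14-(1-\gamma)^2 .
\end{equation}
The same paper contains the analogous statement for half-balls and Lipschitz
cones. The threshold in \eqref{eq:FM} is optimal for these weights and domains.
Here we ask for which exponents, weights, domains and potentials such a theorem
holds, and we look for conditions that are both necessary and sufficient.

Let $\Sigma\subseteq\S^{N-1}$ be any domain. No regularity is assumed, and the
whole sphere is allowed. Let $\lambda_1\ge0$ be its first Dirichlet eigenvalue
and $\Phi>0$ the eigenfunction with $\int_\Sigma\Phi^2=1$. We put
$\C_\Sigma=\{r\sigma:r>0,\ \sigma\in\Sigma\}$, $\CR=\C_\Sigma\cap B_R$ and
$\mu=(N-2)^2/4+\lambda_1$. We fix $R\in(0,1)$ and $\alpha\le1/4$, and set
$\nu=\sqrt{1/4-\alpha}$,
$$
V_\alpha=\frac{\mu}{|x|^2}+\frac{\alpha}{|x|^2\left|\log|x|\right|^2},\qquad
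U=|x|^{\frac{2-N}2}\Phi\Big(\frac x{|x|}\Big),\qquad
u_\alpha=\left|\log|x|\right|^{\frac12-\nu}U .
$$
Then $-\Delta u_\alpha=V_\alpha u_\alpha$ in $\C^1_\Sigma$. Given a domain
$\Omega\subseteq\R^N\setminus\{0\}$ and $V\in L^\infty_\loc(\Omega)$, we study
\begin{equation}\label{eq:P}
-\Delta u\ge Vu\quad\text{in }\mathcal D'(\Omega),\qquad 0\le u\in L^1_\loc(\Omega).
\end{equation}
Solutions are extended by zero outside $\Omega$, and $u_\alpha$ is extended by
zero outside $\C^1_\Sigma$. A \emph{weight} is any measurable function
$\omega\ge0$. For $q>0$ we write $u\in L^q_*(\omega)$ if
$\int_{B_r}u^q\omega\,dx<\infty$ for some $r>0$.

We measure the defect of $(\Omega,V)$ with respect to $(\C_\Sigma,V_\alpha)$ one
shell at a time. For $n\ge2$ let
$A_n=\C_\Sigma\cap\{e^{-n-1}\le|x|\le e^{-n}\}$,
$A_n^*=\C_\Sigma\cap\{e^{-n-2}<|x|<e^{1-n}\}$ and
$$
\kappa_n=\inf_f\left\{\int_{A_n^*}\Big(|\nabla f|^2+\frac{f^2}{|x|^2}\Big)U^2dx
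+\int_{A_n\cap\Omega}(V_\alpha-V)^+(1-f)^2U^2dx\right\}.
$$
The infimum is over $f\in H^1_\loc(A_n^*)$ with $f=1$ a.e.\ in an open subset of
$A_n^*$ containing $A_n\setminus\Omega$. If $V\ge V_\alpha$, this is a normalized
capacity of $A_n\setminus\Omega$. Our condition is
\begin{equation}\label{eq:W}
\sum_n g_n\kappa_n<\infty,\qquad\text{where }\
g_n=\begin{cases}n&\text{if }\alpha<1/4,\\ n\log n&\text{if }\alpha=1/4.\end{cases}
\end{equation}

\begin{Theorem}\label{th:main}
$i)$ Assume \eqref{eq:W}. For every non-trivial solution $u$ to \eqref{eq:P}
there is $\ell\in(0,\infty]$ such that
$$
\frac{u(r\,\cdot)}{u_\alpha(r\,\cdot)}\to\ell\quad\text{in measure on $\Sigma$},
$$
as $r\to0$ outside a null set. In particular, if $q>0$ and $\omega$ is a radial
weight with $u_\alpha\notin L^q_*(\omega)$, then $0$ is the only solution in
$L^q_*(\omega)$.

\noindent
$ii)$ Let $\Omega\subseteq\CR$ and $V\le V_\alpha$. Then both assumptions are
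necessary. The function $u_\alpha$ solves \eqref{eq:P}; and if \eqref{eq:W}
fails, then for every $q>0$ there are a radial weight $\omega$ with
$u_\alpha\notin L^q_*(\omega)$ and a positive solution $u\in L^q_*(\omega)$.
\end{Theorem}

For radial $\omega$ the condition $u_\alpha\notin L^q_*(\omega)$ is explicit:
$$
\int_0^\delta\omega(r)\,r^{N-1-\frac{q(N-2)}2}\left|\log r\right|^{q(\frac12-\nu)}dr=\infty
\quad\text{for all small }\delta>0 .
$$
To recover \eqref{eq:FM} and its version for cones, lower $\alpha$ to
$1/4-(1-\gamma)^2$ and take $\Omega=\CR$, $V=V_\alpha$, $q=2$. Then $\kappa_n=0$
for large $n$, and the integral above is $\int_0 dr/(r|\log r|)$.

At a boundary singularity, Theorem \ref{th:main} gives the exact boundary
regularity that is needed.

\begin{Corollary}\label{cor:bdry}
Let $\Sigma=\S^{N-1}\cap\{x_N>0\}$, so that $\mu=N^2/4$, and let $V=V_\alpha$.
Let $\eps:(0,R)\to[0,1/2]$ be continuous and non-decreasing, and let
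$\Omega=\{x\in B_R: x_N>|x|\,\eps(|x|)\}$. Then \eqref{eq:W} is equivalent to
$$
\int_0\frac{\eps(r)\left|\log r\right|}{r}\,dr<\infty\ \ \text{if }\alpha<\tfrac14,
\qquad
\int_0\frac{\eps(r)\left|\log r\right|\log\left|\log r\right|}{r}\,dr<\infty
\ \ \text{if }\alpha=\tfrac14 .
$$
For $\eps(r)=|\log r|^{-\beta}$ and $R$ small, the half-ball theorem of
\cite{FM} remains true in $\Omega$ if and only if $\beta>2$.
\end{Corollary}

Since $\kappa_n$ decreases when $\Omega$ grows, nonexistence holds at every
boundary point of class $C^{1,\theta}$. The Dini condition
$\int_0\eps(r)\,dr/r<\infty$, which suffices for the Hopf lemma, is not enough.

Condition \eqref{eq:W} ignores the set where $V>V_\alpha$. In a cone one can use
that set to compensate for the rest, since only spherical averages of $V$ matter.

\begin{Theorem}\label{th:av}
Let $V\Phi^2$ be integrable on $\C_\Sigma\cap\{r_1<|x|<r_2\}$ whenever
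$0<r_1<r_2<R$, and assume that
$\int_\Sigma V(r\sigma)\Phi^2d\sigma\ge V_\alpha(r)$ for a.e.\ $r\in(0,R)$. Let
$u$ be a non-trivial solution to \eqref{eq:P} in $\Omega=\CR$, with
$Vu\in L^1_\loc(\CR)$. Then
$$
r\mapsto\int_\Sigma\log\frac{u(r\sigma)}{u_\alpha(r\sigma)}\,\Phi^2d\sigma
$$
is finite and non-increasing, up to a null set. Moreover $u\notin L^q_*(\omega)$
whenever $q>0$, $\omega$ is radial and $u_\alpha\notin L^q_*(\omega)$.
\end{Theorem}

It is natural to expect that $\omega$ need not be radial, at least for the model
problem in a cone. This turns out to depend on the dimension.

\begin{Theorem}\label{th:pt}
Let $\Omega=\CR$, $V=V_\alpha$ and $q>0$. The following are equivalent.
\begin{itemize}
\item[$a)$] Every positive superharmonic function on $\Sigma$ dominates a positive
multiple of $\Phi$.
\item[$b)$] Every non-trivial solution to \eqref{eq:P} dominates a positive
multiple of $u_\alpha$ near the origin.
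\item[$c)$] For every weight $\omega$, problem \eqref{eq:P} has a non-trivial
solution in $L^q_*(\omega)$ if and only if $u_\alpha\in L^q_*(\omega)$.
\end{itemize}
They hold for every $\Sigma$ if $N\le3$, and for Lipschitz $\Sigma$ in any
dimension. For each $N\ge4$ there is a domain $\Sigma$ for which they fail.
\end{Theorem}

Let us compare these results with earlier work. In the punctured ball, property
$b)$ follows from the standard theory of solutions of minimal growth (see
\cite{Ag,DFP}), and we claim no novelty in that case. Liskevich, Lyakhova and
Moroz \cite{LLM} proved lower bounds in interior subcones of arbitrary cones, for
potentials homogeneous of degree $-2$. Fall \cite{F} extended them to
distributional supersolutions and to smooth boundary points, with $\alpha=0$.

Wiener-type tests for minimal thinness are known for the Laplacian in half-spaces
and smooth cones \cite{LF,MY}, and for non-negative radial potentials \cite{LGD}.
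They concern subcritical operators, for which the growing factor $g_n$ is absent
(compare Appendix \ref{S:ext}). Treating holes and potentials by a single
capacity is an idea of Dal Maso and Mosco \cite{DM}. Averaging a Riccati
inequality over spheres is a classical device in oscillation theory \cite{NS}.

Property $a)$ belongs to the theory of conditioned Brownian motion and of
semismall perturbations \cite{CM,Mu}. What we prove about its validity is in
essence due to Cranston and McConnell \cite{CM} and Chung \cite{Ch}; we include
analytic proofs. Ancona \cite{An} found the same change between $N=3$ and $N=4$
for the Martin boundary of a cone. The new point in Theorem \ref{th:pt} is the
equivalence of $a)$ with $b)$ and $c)$.

Two things are not claimed. If $\Omega$ is not contained in the cone, or if
$V\not\le V_\alpha$, we prove only the sufficiency of \eqref{eq:W}. If
\eqref{eq:W} fails, we do not determine which individual weights still give
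nonexistence.

Theorems \ref{th:main} and \ref{th:av} are proved in Section \ref{S:main}, and
Theorem \ref{th:pt} in Section \ref{S:cone}. Appendix \ref{S:bdry} contains the
proof of Corollary \ref{cor:bdry}. Appendix \ref{S:ext} deals with other radial
potentials.

\bigskip
{\small\noindent{\bf Notation}\\
We put $a=|\log R|$, $I_b=(b,\infty)$ and $Z_b=I_b\times\Sigma$. The measure
$dm=\Phi^2d\sigma$ is a probability on $\Sigma$, and
$\bar f(s)=\int_\Sigma f(s,\cdot)\,dm$. Recall that $\Phi$ is bounded, and smooth
in $\Sigma$. The letters $c,C$ denote positive constants. Differential
inequalities are meant in the sense of distributions. We freely use the basic
properties of supersolutions of elliptic operators with smooth coefficients:
lower semicontinuity, the minimum principle, and stability under minima and
monotone limits.}

\section{Proof of Theorem \ref{th:main}}\label{S:main}

We first prove a monotonicity result on the whole cylinder, which also gives
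Theorem \ref{th:av}. We then reduce the general case to it, by adding a small
supersolution that fills the holes.

As in \cite{FM} we write $x=e^{-s}\sigma$. Put
$$
\psi(s)=s^{\frac12-\nu},\qquad t(s)=\int_a^s\psi^{-2},\qquad g=t\psi^2,\qquad
d\pi=\psi^2\,dm\,ds,
$$
$$
L=\Phi^{-2}{\rm div}_\sigma(\Phi^2\nabla_\sigma\,\cdot\,),\qquad
\LL=\psi^{-2}\partial_s(\psi^2\partial_s\,\cdot\,)+L .
$$
The operator $\LL$ is symmetric with respect to $\pi$. It acts as
$\psi^{-4}d^2/dt^2$ on functions of $s$ alone. If $u=u_\alpha h$, then
\begin{equation}\label{eq:EF}
-\Delta u-V_\alpha u=-|x|^{-2}u_\alpha\,\LL h .
\end{equation}
Notice that $g(n)\asymp g_n$ for large $n$. Apart from this, with $J_n=(n-1,n+2)$,
we only need that
\begin{equation}\label{eq:psi}
t(\infty)=\infty,\qquad \liminf_{s\to\infty}g>0,\qquad
\psi\asymp\psi(n),\ \ t\asymp t(n)\ \text{ on $J_n$ for large $n$}.
\end{equation}

\subsection{A monotonicity result on the cylinder}

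The first lemma takes the place of boundary regularity.

\begin{Lemma}\label{L:cut}
There are Lipschitz functions $\chi_j$ with compact support in $\Sigma$ such that
$0\le\chi_j\le1$, $\chi_j\to1$ a.e.\ and $\int|\nabla\chi_j|^2dm\to0$. Moreover,
if $f\in H^1_\loc(\Sigma)$ and $\int|\nabla f|^2dm<\infty$, then $f\in L^2(m)$ and
\begin{equation}\label{eq:Poin}
\int_\Sigma|f-\bar f|^2dm\le C\int_\Sigma|\nabla f|^2dm .
\end{equation}
\end{Lemma}

\proof
For compactly supported $f\in H^1(\Sigma)$ we have
$$
\int|\nabla f|^2dm=\int\big(|\nabla(\Phi f)|^2-\lambda_1\Phi^2f^2\big)d\sigma .
$$
Take $\Phi_j\in C_c^\infty(\Sigma)$ converging to $\Phi$ in $H^1$ and a.e. Then
$\chi_j=\min\{|\Phi_j|/\Phi,1\}$ has the required properties.

The embedding $H^1_0(\Sigma)\subset L^2(\Sigma)$ is compact and $\lambda_1$ is
simple. Hence the same identity gives \eqref{eq:Poin} for compactly supported $f$,
with $C=(\lambda_2-\lambda_1)^{-1}$. For bounded $f$, apply this to $\chi_jf$. For
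general $f$, truncate, write the left-hand side as
$\frac12\iint|f(\sigma)-f(\sigma')|^2dm\,dm$, and use Fatou's lemma.
\QED

The next lemma is known; the argument is that of \cite{BP1}.

\begin{Lemma}\label{L:log}
Let $u$ be a non-trivial solution to \eqref{eq:P}, where we only assume
$V,Vu\in L^1_\loc(\Omega)$. Then $u>0$ a.e.\ in $\Omega$,
$\log u\in H^1_\loc(\Omega)$ and $-\Delta\log u\ge|\nabla\log u|^2+V$.
\end{Lemma}

\proof
Let a subscript $k$ denote mollification, and let $\delta>0$. On compact subsets
and for large $k$, the function $v=\log(u_k+\delta)$ satisfies
$-\Delta v\ge|\nabla v|^2+(Vu)_k/(u_k+\delta)$. Testing with $\eta^2$, where
$\eta\in C_c^\infty(\Omega)$, gives
$$
\frac12\int\eta^2|\nabla v|^2\le2\int|\nabla\eta|^2+\int\eta^2\frac{|(Vu)_k|}{u_k+\delta}.
$$
Let $k\to\infty$. By weak lower semicontinuity, $v_\delta=\log(u+\delta)$
satisfies $-\Delta v_\delta\ge|\nabla v_\delta|^2+Vu/(u+\delta)$, and
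$\nabla v_\delta$ is bounded in $L^2_\loc$ uniformly in $\delta$. Since $u>0$ on
a set of positive measure and $\Omega$ is connected, the Poincar\'e inequality
bounds $v_\delta$ in $H^1_\loc$. It remains to let $\delta\to0$.
\QED

\begin{Theorem}\label{th:mono}
Let $b\ge a$. Let $W$ be $\pi$-integrable on $J\times\Sigma$ for every interval
$J\Subset I_b$, with $\overline W\ge0$. Let $h\ge0$ be non-trivial, with
$h,Wh\in L^1_\loc(Z_b)$ and $-\LL h\ge Wh$ in $Z_b$. Then
$M=\overline{\log h}$ belongs to $H^1_\loc(I_b)$ and is non-decreasing. If $h$ is
bounded, then $\log h(s,\cdot)\to M(\infty)\in\R$ in $L^2(m)$ as $s\to\infty$.
\end{Theorem}

\proof
Put $w=\log h$. Apply Lemma \ref{L:log} to $u=u_\alpha h$ and subtract the
corresponding identity for $\log u_\alpha$. We obtain
\begin{equation}\label{eq:Ric}
\int\nabla w\cdot\nabla\zeta\,d\pi\ge\int(|\nabla w|^2+W)\,\zeta\,d\pi
\end{equation}
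for all Lipschitz $\zeta\ge0$ with compact support in $Z_b$. Let
$0\le\eta\in C_c^\infty(I_b)$. The choice $\zeta=\eta^2\chi_j^2$ gives
$$
\frac12\int\eta^2\chi_j^2|\nabla w|^2d\pi
\le2\int|\nabla(\eta\chi_j)|^2d\pi+\int|W|\eta^2d\pi\le C .
$$
Thus $\nabla w\in L^2(J\times\Sigma;\pi)$ for $J\Subset I_b$. By \eqref{eq:Poin},
$w-M$ lies in the same space. Since $w\in L^2_\loc$, we get $M\in L^2(J)$. Hence
$w\in H^1(J;L^2(m))$ and $M'=\overline{w_s}$.

Now take $\zeta=\eta\chi_j$ in \eqref{eq:Ric} and let $j\to\infty$. Using
$\overline W\ge0$ and Jensen's inequality, we find
\begin{equation}\label{eq:M}
-(\psi^2M')'\ge\psi^2\,\overline{|\nabla w|^2}\ge\psi^2(M')^2\quad\text{in }I_b .
\end{equation}
It follows that $-(\psi^2(e^M)')'\ge0$. So $e^M$ is a positive concave function of
$t\in(t(b),\infty)$, and therefore it is non-decreasing.

Let $h$ be bounded and fix $b'>b$. As a function of $t$, $M$ is concave,
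non-decreasing and bounded above. Multiplying \eqref{eq:M} by $t-t(b')$ and
integrating, we get
$$
\int_{b'}^\infty(t-t(b'))\,\psi^2\,\overline{|\nabla w|^2}\,ds\le M(\infty)-M(b').
$$
By \eqref{eq:psi}, $\overline{|\nabla w|^2}\in L^1(I_{b'})$. By \eqref{eq:Poin},
$w-M\in H^1(I_{b'};L^2(m))$. Hence $w(s,\cdot)-M(s)\to0$ in $L^2(m)$.
\QED

\noindent{\bf Proof of Theorem \ref{th:av}.}
Apply Theorem \ref{th:mono} to $h=u/u_\alpha$ and $W=|x|^2(V-V_\alpha)$. This
gives the monotonicity. The function $\log\Phi$ is $m$-integrable, since $\Phi$ is
bounded. By Jensen's inequality,
$$
\int_\Sigma(h\Phi)^qd\sigma=\int_\Sigma h^q\Phi^{q-2}dm
\ge\exp\Big(qM(s)+(q-2)\int_\Sigma\log\Phi\,dm\Big)\ge c
$$
for a.e.\ $s>a+1$. Thus
\begin{equation}\label{eq:low}
\int_\Sigma u(r\sigma)^qd\sigma\ge c\int_\Sigma u_\alpha(r\sigma)^qd\sigma
\quad\text{for a.e.\ small }r.
\end{equation}
The last claim follows on multiplying by $\omega(r)r^{N-1}$ and integrating.
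\QED

\subsection{Sufficiency of \eqref{eq:W}}

Let $D\subseteq Z_a$ be the image of $\Omega\cap\CR$. Put
$Q=|x|^2(V_\alpha-V)^+$ in $D$ and $Q=0$ elsewhere, and let
$S_n=[n,n+1]\times\Sigma$. For $n>a+1$ we have
\begin{equation}\label{eq:kappa}
\kappa_n=\inf_f\Big\{\int_{J_n\times\Sigma}(|\nabla f|^2+f^2)\,dm\,ds
+\int_{S_n}Q(1-f)^2dm\,ds\Big\},
\end{equation}
where $f=1$ in a neighborhood of $S_n\setminus D$.

\begin{Lemma}\label{L:fill}
Assume \eqref{eq:W} and let $\delta>0$. There are $b>a$ and
$0\le P\in L^1_\loc(Z_a)$ such that $\overline P\le\delta$ a.e.\ in $I_a$,
$P\ge1$ a.e.\ in an open set containing $Z_b\setminus D$, and
$$
-\LL P\ge Q(1-P)\quad\text{in }D\cap Z_b .
$$
\end{Lemma}

\proof
Let $H$ be the Hilbert space of functions $f\in H^1_\loc(\R\times\Sigma)$ that
vanish for $s\le a$ and have finite energy $\E(f,f)$, where
$\E(f,\zeta)=\int_{Z_a}\nabla f\cdot\nabla\zeta\,d\pi$. For $s_0>a$, the function
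$t_*=\min\{t,t(s_0)\}$, extended by zero, belongs to $H$. Since $\psi^2t'=1$,
\begin{equation}\label{eq:repr}
\E(f,t_*)=\bar f(s_0)\quad\text{for }f\in H.
\end{equation}

For large $n$, choose $f_n$ that attains \eqref{eq:kappa} up to $2^{-n}/g(n)$. It
equals $1$ on an open set $O_n$ with
$S_n\setminus D\subseteq O_n\subseteq(n-\frac12,n+\frac32)\times\Sigma$. Let $P_n$
minimize the convex, coercive and lower semicontinuous functional
$$
\F_n(f)=\E(f,f)+\int_{S_n}Q\,\big((1-f)^+\big)^2d\pi
$$
over $\{f\in H:f\ge1\text{ a.e.\ in }O_n\}$. By truncation, $0\le P_n\le1$. Compare
$P_n$ with $f_n$ times a cut-off in $s$ that equals $1$ on
$[n-\frac12,n+\frac32]$ and is supported in $J_n$. This gives
\begin{equation}\label{eq:Fn}
\F_n(P_n)\le C\psi(n)^2\big(\kappa_n+2^{-n}/g(n)\big).
\end{equation}
The variations $P_n+\theta\zeta$, with $0\le\zeta\in C_c^\infty(Z_a)$ and
$\theta\downarrow0$, yield by Fatou's lemma
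\begin{equation}\label{eq:Pn}
-\LL P_n\ge Q\,{\bf 1}_{S_n}(1-P_n)\quad\text{in }Z_a .
\end{equation}

Next put $T=t(n+2)$ and $\zeta=TP_n-t_*$. On $J_n\times\Sigma$ we have
$\zeta\ge-T(1-P_n)$. Hence $P_n+\theta\zeta$ is admissible for $\theta>0$, and
$(1-P_n-\theta\zeta)^+\le(1+\theta T)(1-P_n)$ on $S_n$. Minimality gives, as
$\theta\downarrow0$,
$$
0\le\E(P_n,\zeta)+T\int_{S_n}Q(1-P_n)^2d\pi=T\F_n(P_n)-\E(P_n,t_*).
$$
By \eqref{eq:repr}, \eqref{eq:Fn} and \eqref{eq:psi}, we conclude that
$$
\overline{P_n}(s_0)\le C\big(g(n)\kappa_n+2^{-n}\big)\quad\text{for every }s_0>a .
$$
So $P=\sum_{n\ge b}P_n$ satisfies $\overline P\le\delta$ if the integer $b$ is
large. Clearly $P\ge1$ on $\bigcup_{n\ge b}O_n$. Summing \eqref{eq:Pn} and using
$P_n\le P$ gives the differential inequality.
\QED

\noindent{\bf Proof of Theorem \ref{th:main}, $i)$.}
Let $h=u/u_\alpha$. Then $h>0$ a.e.\ in $D$ by Lemma \ref{L:log}, and
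$-\LL h\ge-Qh$ in $D$ by \eqref{eq:EF}. Fix rational numbers $\delta,\tau>0$, take
$b$ and $P$ from Lemma \ref{L:fill}, and put
$$
y=\tau h+P,\qquad k=\min\{y,1\}.
$$
In $D\cap Z_b$ we have $-\LL y\ge Q(1-y)$. Kato's inequality \cite{BP2} gives
$-\LL k\ge Q(1-y)^+\ge0$ there. In a neighborhood of $Z_b\setminus D$ we have
$k=1$. Therefore $k$ is a positive bounded supersolution \emph{in all of $Z_b$}.

By Theorem \ref{th:mono} with $W=0$, $k(s,\cdot)$ converges in $L^1(m)$ to a
constant $c_{\tau,\delta}$, and
\begin{equation}\label{eq:c}
\log c_{\tau,\delta}\ge\int_b^{b+1}\overline{\log k}\,ds .
\end{equation}
Here and below we discard a null set of values of $s$. Since
$0\le k-\min\{\tau h,1\}\le P$, we have
$$
\limsup_{s\to\infty}\big\|\min\{\tau h(s,\cdot),1\}-c_{\tau,\delta}\big\|_{L^1(m)}\le\delta .
$$
As $\delta$ is arbitrary, $\min\{\tau h(s,\cdot),1\}$ converges in $L^1(m)$ to a
constant $c_\tau$, with $|c_\tau-c_{\tau,\delta}|\le\delta$. If $c_\tau<1$ for some
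$\tau$, then $h(s,\cdot)\to c_\tau/\tau$ in measure. Otherwise
$h(s,\cdot)\to\infty$ in measure. Call the limit $\ell$.

To see that $\ell>0$, fix $\delta=1/4$ and let $\tau\to\infty$. Then $k$ increases
to $1$ a.e.\ in $Z_b$, and the right-hand side of \eqref{eq:c} tends to $0$ by
dominated convergence. Thus $c_\tau\ge1/2$ for large $\tau$, which excludes
$\ell=0$.

Finally, $m$ and the surface measure are finite and equivalent on $\Sigma$, so
they define the same convergence in measure. Fatou's lemma gives \eqref{eq:low},
and the nonexistence claim follows.
\QED

\subsection{Conclusion of the proof}

We prove $ii)$. Now $D$ is connected and $V=V_\alpha-|x|^{-2}Q$. Clearly
$u_\alpha$ solves \eqref{eq:P}. Exhaust $D$ by smooth domains $D_j\Subset D$ and
fix a non-trivial $0\le\varphi\in C_c^\infty(D_1)$. Let $h_j\in H^1_0(D_j)$ solve
$$
-\LL h_j+Qh_j=\varphi\quad\text{in }D_j,
$$
and extend $h_j$ by zero. Since $-\LL(1-e^{-t})=\psi^{-4}e^{-t}>0$, the maximum
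principle gives $0\le h_j\le h_{j+1}\le C(1-e^{-t})$. Hence $h=\lim h_j$ is
bounded, and $u=u_\alpha h$ is a positive solution to \eqref{eq:P}.

Test the equation for $h_j$ with $th_j$. The mixed term is
$\int h_j\partial_sh_j\,dm\,ds=0$, so
\begin{equation}\label{eq:energy}
\int_{Z_a}g\,\big(|\nabla h_j|^2+Qh_j^2\big)\,dm\,ds=\int t\varphi h_j\,d\pi\le C .
\end{equation}
In particular $\overline{h_j}\to\bar h$ locally uniformly in $I_a$, and $\bar h$
is continuous.

We claim that $\liminf_{s\to\infty}\bar h>0$ implies \eqref{eq:W}. Suppose that
$\bar h\ge2c_0>0$ on $[n_0-1,\infty)$, with $n_0$ large, and fix $n_1>n_0$. For
large $j$ we have $\overline{h_j}\ge c_0$ on $[n_0-1,n_1+2]$. The function
$f=(1-h_j/c_0)^+$ equals $1$ outside $\overline{D_j}$, so it is admissible in
\eqref{eq:kappa}. For $s$ in that interval,
$$
c_0|\nabla f|\le|\nabla h_j|,\qquad c_0f\le|h_j-\overline{h_j}|,\qquad
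0\le c_0(1-f)\le h_j .
$$
By \eqref{eq:Poin},
$$
\kappa_n\le C\int_{J_n\times\Sigma}(|\nabla h_j|^2+Qh_j^2)\,dm\,ds
\quad\text{for }n_0\le n\le n_1 .
$$
Now \eqref{eq:psi} and \eqref{eq:energy} give
$\sum_{n_0}^{n_1}g(n)\kappa_n\le C$, with $C$ independent of $n_1$. The claim
follows.

Assume that \eqref{eq:W} fails, so that $\liminf\bar h=0$. The function $h\Phi$ is
bounded and $\int_\Sigma(h\Phi)^2d\sigma\le C\bar h$. Hence there are disjoint
bounded open intervals $T_i\subset(a+i,\infty)$ on which
$\int_\Sigma(h\Phi)^qd\sigma\le2^{-i}$. Let $\omega$ be constant on each shell
$\{\left|\log|x|\right|\in T_i\}\cap B_R$, the constant being such that
$u_\alpha^q\omega$ has integral $1$ over that shell. Let $\omega=0$ elsewhere.
Then $u_\alpha\notin L^q_*(\omega)$, while $\int u^q\omega\le C\sum2^{-i}$.
Theorem \ref{th:main} is proved.
\QED

\section{Cone-like domains and non-radial weights}\label{S:cone}

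Here we prove Theorem \ref{th:pt}. For $\lambda>0$ consider the property
\begin{itemize}
\item[$(H_\lambda)$] every positive solution to $-Lz+\lambda z\ge0$ in $\Sigma$
has a positive infimum.
\end{itemize}
It suffices to consider $z\le1$, because $\min\{z,1\}$ is again a solution. If $z$
is a solution for $\lambda$, then it is one for every larger parameter. By
concavity, $z^\theta$ is a solution for $\theta\lambda$ when $0<\theta\le1$. Hence
$(H_\lambda)$ does not depend on $\lambda$.

This property is equivalent to $a)$. Indeed, if $\lambda_1>0$, the identity
$-\Delta_\sigma(z\Phi)=\Phi(-Lz+\lambda_1z)$ shows that $a)$ is $(H_{\lambda_1})$.
If $\lambda_1=0$, then $\Phi$ is constant and $\S^{N-1}\setminus\Sigma$ has zero
capacity. Bounded supersolutions then extend to the sphere, and both properties
hold.

Fix a closed ball $K\subset\Sigma$ and an exhaustion of $\Sigma$ by smooth domains
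with $K\subset\Sigma_j\Subset\Sigma$. Let $z_j$ solve
\begin{equation}\label{eq:zj}
Lz_j=\lambda z_j\ \text{ in }\Sigma_j\setminus K,\qquad z_j=1\ \text{ on }K,\qquad
z_j=0\ \text{ outside }\Sigma_j .
\end{equation}
Then $z_j$ increases to a continuous function $0<z_\infty\le1$, which satisfies
$-Lz_\infty+\lambda z_\infty\ge0$ in $\Sigma$. Thus $a)$ implies
$\inf z_\infty>0$.

\subsection{The equivalences}

$a)\Rightarrow b)$. Let $h=u/u_\alpha$, a positive supersolution of $\LL$ in
$Z_a$. Fix an interval $J\Subset I_a$. Let $\lambda$ and $0<\eta\le1$ be the first
Dirichlet eigenvalue and eigenfunction of $-(\psi^2\eta')'=\lambda\psi^2\eta$ on
$J$. Then $\LL(\eta z_j)=0$ in $J\times(\Sigma_j\setminus K)$. Since $h\ge c$ on
$\overline J\times K$, the minimum principle gives $h\ge c\eta z_j$. Hence
$h\ge c\eta z_\infty$ in $J\times\Sigma$.

It follows that $h\ge c'>0$ in $J'\times\Sigma$ for an interval $J'\Subset J$.
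Apply Theorem \ref{th:mono} to $\min\{h/c',1\}$. The mean of its logarithm is
non-positive, non-decreasing, and zero on $J'$. So it vanishes for all
$s>\inf J'$, that is, $h\ge c'$ there.

\medskip
$b)\Rightarrow a)$. Suppose that $0<z\le1$, $-Lz+z\ge0$ and $\inf z=0$. For each
integer $j>a$, choose $\theta_j\in(0,1]$ so small that the solution to
$$
-(\psi^2\eta_j')'=\theta_j\psi^2\eta_j,\qquad\eta_j(a)=2,\quad\eta_j'(a)=0
$$
satisfies $1\le\eta_j\le2$ on $[a,j+1]$. Then $-\LL(\eta_jz^{\theta_j})\ge0$ for
$a<s<j+1$. In that range put
$$
h_j=\min\big\{1,\ \eta_jz^{\theta_j}+t/t(j)\big\}.
$$
This function equals $1$ for $s\ge j$, so it extends by $1$ to a supersolution in
$Z_a$. Also $h_j\ge z$. Hence $h=\inf_jh_j$ is a positive supersolution in $Z_a$.

Let $J\Subset I_a$ be an interval. Since $\inf z=0$, for large $j$ the essential
infimum of $h$ on $J\times\Sigma$ is at most $\sup_Jt/t(j)$. As $t(j)\to\infty$,
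that infimum is zero. So $b)$ fails for $u_\alpha h$.

\medskip
$b)\Leftrightarrow c)$. Since $u_\alpha$ is a solution, $b)$ implies $c)$. Suppose
that $b)$ fails for $u$. Then there are sets $X_i\Subset\CR\cap B_{1/i}$ of
positive measure on which $u\le2^{-i}u_\alpha$. For the weight
$\omega=\sum_i{\bf 1}_{X_i}/\int_{X_i}u_\alpha^q$ we have $u\in L^q_*(\omega)$ and
$u_\alpha\notin L^q_*(\omega)$. So $c)$ fails.
\QED

\subsection{The role of the dimension}

Put $d=N-1$ and $E_k=\{2^{-k}\le\Phi\le2^{1-k}\}$ for $k\in\mathbb Z$. The
following proof is an analytic form of Chung's argument \cite{Ch}.

\begin{Proposition}\label{P:level}
If $\sum_k|E_k|^{2/d}<\infty$, then $a)$ holds.
\end{Proposition}

\proof
We may assume $\lambda_1>0$. Let $G_O$ be the Green operator of an open set
$O\subseteq\Sigma$, and put $G=G_\Sigma$. We use two standard estimates:
$$
\|G_O1\|_\infty\le C|O|^{2/d},\qquad \|G{\bf 1}_X\|_\infty\to0\ \text{ as }|X|\to0 .
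$$
Both follow by Stampacchia's truncation method from the Faber--Krahn inequality
$\lambda_1(O)\ge c|O|^{-2/d}$. Since $\Phi$ is superharmonic, the maximum principle
gives, for relatively closed $X\subseteq E_k$,
\begin{equation}\label{eq:dom}
G{\bf 1}_X\le\|G{\bf 1}_X\|_\infty\,2^k\Phi .
\end{equation}

Let $O_k=\{\frac12<2^k\Phi<4\}\subseteq E_{k-1}\cup E_k\cup E_{k+1}$. We claim that
\begin{equation}\label{eq:Chung}
\|G{\bf 1}_{E_k}\|_\infty\le C|O_k|^{2/d}.
\end{equation}
Put $v=G_{\Sigma_j}{\bf 1}_{E_k}$ and $\Lambda=\max v$. If $\Lambda>0$, the maximum
is attained on $E_k$. As in \eqref{eq:dom}, $v\le\Lambda\min\{1,2^k\Phi\}$. Hence
$v\le\Lambda(2^k\Phi+3)/7$ on $\partial(O_k\cap\Sigma_j)$. The right-hand side is
superharmonic, so
$$
v\le G_{O_k}1+\Lambda(2^k\Phi+3)/7\quad\text{in }O_k\cap\Sigma_j .
$$
At the maximum point this reads $\Lambda\le C|O_k|^{2/d}+\frac57\Lambda$. Letting
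$j\to\infty$ proves \eqref{eq:Chung}.

By \eqref{eq:dom}, \eqref{eq:Chung} and dominated convergence for series,
$$
G(\Phi{\bf 1}_{\Sigma\setminus\Sigma_j})
\le2\Phi\sum_k\|G{\bf 1}_{E_k\setminus\Sigma_j}\|_\infty\le\frac{\Phi}{2\lambda_1}
$$
for large $j$. Since $\Phi=\lambda_1G\Phi$, we get
$\Phi\le2\lambda_1G(\Phi{\bf 1}_{\Sigma_j})$. A positive superharmonic function
$\phi$ is bounded away from zero on $\overline{\Sigma_j}$. So
$G(\Phi{\bf 1}_{\Sigma_j})\le C\phi$ by the maximum principle, and $a)$ follows.
\QED

If $N\le3$, then $2/d\ge1$. The series converges for every $\Sigma$, because
$\sum|E_k|\le2|\Sigma|$. If $\Sigma$ is Lipschitz, Harnack chains give
$\Phi\ge c\,{\rm dist}(\cdot,\partial\Sigma)^\beta$ for some $\beta>0$. Then
$|E_k|\le C2^{-k/\beta}$, and the series converges again. The next result
completes the proof of Theorem \ref{th:pt}.

\begin{Proposition}
If $N\ge4$, there is a domain $\Sigma$ for which $a)$ fails.
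\end{Proposition}

\proof
{\it Step 1: a necessary condition.} Let $\rho$ be the inner distance from $K$ in
$\Sigma$. We show by an Agmon-type estimate that $a)$ implies
\begin{equation}\label{eq:Gauss}
\int_\Sigma(e^{\beta\rho}-1)^2dm\le e^{C\beta^2}\quad\text{for all }\beta\ge1 .
\end{equation}
Take $\lambda=1$ in \eqref{eq:zj}. The function $y=z_j^{4\beta^2}\le1$ satisfies
$Ly\ge4\beta^2y$ in $\Sigma_j\setminus K$. Put $f=e^{\beta\rho}-1$ and test with
$yf^2$, which vanishes on the boundary. Since
$|\nabla f|^2\le2\beta^2(f^2+1)$, we get
$$
4\beta^2\int y^2f^2dm\le\int y^2|\nabla f|^2dm\le2\beta^2\int y^2f^2dm+2\beta^2 .
$$
Thus $\int y^2f^2dm\le1$. Letting $j\to\infty$ and using $\inf z_\infty>0$ gives
\eqref{eq:Gauss}.

{\it Step 2: the domain.} We work in $[-1,1]^d$, in stereographic coordinates.
There the spherical metric is smooth and equivalent to the Euclidean one. Let
$\Gamma_0=(0,1)^{d-1}\times(-1,0)$. For $i\ge1$, the cubes
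$\Gamma_i=(2^{-i},2^{1-i})\times(0,2^{-i})^{d-1}$ are disjoint and rest on the top
face of $\Gamma_0$.

Divide $\Gamma_i$ into $M_i=8^{id}$ open cubes of side $\eps_i=16^{-i}$, called
rooms. Number them so that the first one rests on $\Gamma_0$ and consecutive ones
share a face. In each face between consecutive rooms, and in the face between the
first room and $\Gamma_0$, open a door: a concentric open $(d-1)$-cube of side
$\eps_i/2$. Let $\Sigma$ be the union of $\Gamma_0$, all the rooms and all the
doors. It is open and connected. Take $K\subset\Gamma_0$.

Let $X_i$ be the last room of $\Gamma_i$. A path from $K$ to $X_i$ crosses $M_i$
doors in succession, and two doors of one room are at least $\eps_i/4$ apart.
Hence $\rho\ge c_1M_i\eps_i$ on $X_i$. The center of $X_i$ is joined to the center
of $\Gamma_0$ by a Harnack chain of at most $C(M_i+\eps_i^{-1})\le2CM_i$ balls of
radius $\eps_i/20$. Applying the Harnack inequality to $\Phi$ along this chain, we
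get $m(X_i)\ge e^{-C_1M_i}$. Here $c_1\le1\le C_1$ do not depend on $i$.

If $a)$ were true, then \eqref{eq:Gauss} with $\beta=C_1/(c_1\eps_i)$ would give
$\frac14e^{C_1M_i}\le e^{C/\eps_i^2}$. Thus $M_i\eps_i^2$ would be bounded. But
$d\ge3$, so $M_i\eps_i^2\ge2^i$.
\QED

\appendix
\section{Boundary singularities}\label{S:bdry}

\noindent{\bf Proof of Corollary \ref{cor:bdry}.}
Here $\Phi$ is a multiple of $\sigma_N$ and $Q=0$. We claim that
$$
c\,\eps(e^{-n-1})\le\kappa_n\le C\eps(e^{-n})\quad\text{for large }n .
$$
For $\eps(e^{-n})<\delta\le1$, the function $f=\min\{1,(2-\sigma_N/\delta)^+\}$ is
admissible in \eqref{eq:kappa} and has energy at most $C\delta$. This gives the
upper bound.

For the lower bound we may assume $\delta:=\eps(e^{-n-1})>0$. An admissible $f$
equals $1$ on $S_n\cap\{\sigma_N\le\delta\}$. Along almost every meridian of $S_n$,
parametrized by $y=\sigma_N$,
$$
1\le C\Big(\int_\delta^{3/4}(|f_y|+|f|)\,dy\Big)^2
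\le\frac C\delta\int_\delta^{3/4}(f_y^2+f^2)\,y^2dy .
$$
Integrating over the meridians proves the claim. Since $\eps$ is monotone,
\eqref{eq:W} is equivalent to the stated integral conditions.

These conditions hold for $\eps(r)=|\log r|^{-\beta}$ with $\beta>2$. So
nonexistence holds in the whole range $\gamma\le1$,
$\alpha\ge1/4-(1-\gamma)^2$.

Now let $\beta\le2$, $\gamma\le1$ and $\alpha=1/4-(1-\gamma)^2$, so that
$\nu=1-\gamma$. Put $\tau=\frac12-\sqrt{\nu^2+1}$ and
$$
u=|x|^{\frac{2-N}2}s^\tau\big(\sigma_N-s^{-2}\big),\qquad s=\left|\log|x|\right| .
$$
For $R\le1/e$ this function is positive in $\Omega$. Since
$\tau(\tau-1)+\alpha=1$, a direct computation gives
$$
|x|^{\frac{N+2}2}(-\Delta u-V_\alpha u)
=(N-1-\sigma_N)\,s^{\tau-2}+(7-4\tau)\,s^{\tau-4}\ge0 .
$$
Moreover $2\tau-2\gamma<-1$, so
$u\in L^2(\Omega;|x|^{-2}\left|\log|x|\right|^{-2\gamma}dx)$. Thus the half-ball
theorem fails in $\Omega$, for every $\gamma\le1$.
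\QED

\section{Extensions}\label{S:ext}

The particular form of the Leray term is not essential.

\begin{Theorem}
Let $p$ be smooth and bounded on $[a,\infty)$. Let $\psi>0$ solve
$-\psi''=p\psi$ on $[a,\infty)$, with $\int_a^\infty\psi^{-2}=\infty$. Then
Theorems \ref{th:main}, \ref{th:av} and \ref{th:pt} remain true if $V_\alpha$,
$u_\alpha$ and $g_n$ are replaced by
$$
|x|^{-2}\big(\mu+p(\left|\log|x|\right|)\big),\qquad
\psi(\left|\log|x|\right|)\,U,\qquad \psi(n)^2\int_a^n\psi^{-2},
$$
respectively, and only large $n$ are considered.
\end{Theorem}

\proof
Identity \eqref{eq:EF} is unchanged, so it suffices to check \eqref{eq:psi}. The
logarithmic derivatives of $\psi$ and $t\psi$ solve $y'=-p-y^2$ on $[a+1,\infty)$.
A global solution of this equation is bounded, since $p$ is bounded. Hence
$\psi'/\psi$ and $t'/t=1/g$ are bounded there, which gives \eqref{eq:psi}.
\QED

For a subcritical Hardy potential, $p$ is a negative constant and $g_n\asymp1$.
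The criterion then takes the form $\sum\kappa_n<\infty$ of the classical tests for
minimal thinness. The second logarithmic correction corresponds to
$p=\frac14s^{-2}+\alpha(s\log s)^{-2}$ with $a>1$. In that case
$\psi=s^{1/2}(\log s)^{1/2-\nu}$, and $g_n\asymp n\log n$ if $\alpha<1/4$, while
$g_n\asymp n\log n\log\log n$ if $\alpha=1/4$.

\end{document}
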